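# The partition function for perfect matchings in a hypergraph via switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the edges of a complete $k$-uniform or complete $k$-partite hypergraph on $km$ vertices carry positive weights, which sum to 1 at every vertex and are within a fixed factor of each other. Barvinok and Samorodnitsky proved that the total weight of the perfect matchings is then $e^{-m(k-1)}$, up to a factor polynomial in $m$. We give a short proof, consisting of one switching and one differentiation. It yields both bounds at once, treats the two hypergraphs together, and determines the total weight up to a constant factor.

## 1. Introduction and main results

Throughout, $k\ge 2$ is a fixed integer and $V$ is a set of $km$ *vertices*. By $H$ we denote one of two hypergraphs on $V$. The *edges* of the *complete $k$-uniform hypergraph* $\binom Vk$ are all the $k$-subsets of $V$. For the *complete $k$-partite hypergraph*, $V$ is split into $k$ *parts* of size $m$, and the edges are the sets with exactly one vertex in each part. In both cases every vertex lies in $d=|H|/m$ edges. A *perfect matching* is a set of $m$ edges that partition $V$.

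**(1.1) Partition function.** A *weight* $W=\{w_S\}$ assigns a non-negative number to each edge $S\in H$. Its *partition function* is
$$P(W)=\sum_M w(M),\qquad\text{where}\quad w(M)=\prod_{S\in M}w_S$$
and $M$ ranges over the perfect matchings of $H$. For $k=2$ this is a hafnian or a permanent.

**(1.2) Balanced and $k$-stochastic weights.** We use the terminology of [BS11]. A positive weight $W$ is *$\alpha$-balanced* if $w_S\le\alpha w_T$ for all edges $S,T$. A weight is *$k$-stochastic* if its sum over the edges containing any given vertex is 1. The basic example is the *uniform weight* $J$, equal to $1/d$ on every edge. Every $k$-stochastic weight $Z$ has mean value $1/d$, so if $Z$ is also $\alpha$-balanced, then
$$\alpha^{-1}\ \le\ d\,z_S\ \le\ \alpha\qquad\text{for all } S\in H. \tag{1.2.1}$$

Our main result compares $Z$ with $J$.

**(1.3) Theorem.** *For every $k\ge2$ and $\alpha\ge1$ there is $C=C(k,\alpha)$ such that every $k$-stochastic $\alpha$-balanced weight $Z$ on $H$ satisfies*
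$$C^{-1}P(J)\ \le\ P(Z)\ \le\ C\,P(J). \tag{1.3.1}$$
*Consequently, there is $\gamma=\gamma(k,\alpha)>0$ such that for all $m>1$,*
$$m^{-\gamma}e^{-m(k-1)}\ \le\ P(Z)\ \le\ m^{\gamma}e^{-m(k-1)}. \tag{1.3.2}$$

Inequality (1.3.2) is the main theorem of Barvinok and Samorodnitsky [BS11, Theorem 1.3]. Inequality (1.3.1) also identifies the correct power of $m$: up to a constant factor, $P(Z)$ is $e^{-m(k-1)}$ for $H=\binom Vk$ and $m^{(k-1)/2}e^{-m(k-1)}$ for the $k$-partite hypergraph. One can take
$$C=\exp\left\{6(k+1)^3\alpha^{2k+4}\right\}. \tag{1.3.3}$$

**(1.4) Comparison with earlier work.** The proof of (1.3.2) in [BS11] is an induction: it deletes the vertices of an edge, rescales what remains to a $k$-stochastic weight, and repeats. It requires the existence of the scaling, its primal and dual variational descriptions, a lemma that keeps the rescaled weights balanced, and a quantitative stability lemma for the scaling factors. Our proof of Theorem 1.3 uses neither induction nor any result about scaling.

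For $k=2$, sharper results are known by analytic methods. McCullagh [Mc14] found a determinantal asymptotic formula for $P(Z)/P(J)$ in the case of permanents, and Divoux and Wang [DW26] prove a uniform version of it. Yi [Yi26] obtains deterministic approximation schemes and an entropy formula for dense hafnians. We therefore claim no novelty for the constant factor when $k=2$. For $k>2$ we know of no earlier proof of (1.3.1). Cuckler and Kahn [CK09], for graphs, and Kwan, Safavi and Wang [K+24], for hypergraphs, count perfect matchings under minimum degree conditions, using entropy and random processes. Their estimates hold within a factor of $e^{o(m)}$, which is too coarse for (1.3.2).

The general devices used below are borrowed. Switching is a standard method of enumeration, see for example [MW90], and a similar exchange of vertices is used to shift weights in [K+24]. Testing a local move against a slowly varying function is how Chatterjee [Ch07] derives mean-field equations for spin systems. Estimating the logarithmic derivative of a partition function and then integrating is the scheme of the occupancy method [D+17]. Barvinok [Ba16] interpolates from the uniform weight along a segment, in a complex-analytic setting.

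**(1.5) Scaling.** If $z_S=w_S\prod_{v\in S}\lambda_v$ for some positive numbers $\lambda_v$, then $P(Z)=P(W)\prod_{v\in V}\lambda_v$. As in [BS11], this carries Theorem 1.3 over to weights that are not $k$-stochastic. We obtain the second main result of that paper, again with a constant factor.

**(1.6) Theorem.** *Let $W$ be an $\alpha$-balanced weight on $H$, and let $\zeta$ be the minimum of*
$$f_W(X)=\sum_{S\in H}x_S\ln\frac{x_S}{w_S}$$
*over all $k$-stochastic weights $X$, where $0\ln 0=0$. Then, with $C=C(k,\alpha^{k+1})$,*
$$C^{-1}e^{-\zeta}P(J)\ \le\ P(W)\ \le\ C\,e^{-\zeta}P(J).$$
*Consequently, for some $\gamma=\gamma(k,\alpha)>0$ and all $m>1$, the value of $P(W)$ is within a factor of $m^\gamma$ of $e^{-\zeta-m(k-1)}$.*

Section 2 contains the only lemma that we need. In Section 3 we deduce the two theorems.

**(1.7) Notation.** Constants implied by $O(\cdot)$ depend only on $k$ and $\alpha$. If $H$ is $k$-partite, $u\sim v$ means that the vertices $u$ and $v$ lie in the same part. If $H=\binom Vk$, then $u\sim v$ holds for all $u,v$. In both cases $v\sim v$. A *symmetry* is a permutation $\tau$ of $V$ with $\tau(v)\sim v$ for all $v$. Symmetries permute the edges and the perfect matchings of $H$.

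## 2. Switching perfect matchings

In this section $Q=\{q_S\}$ is a $k$-stochastic $\alpha$-balanced weight on $H$. We give each perfect matching $M$ the probability $q(M)/P(Q)$ and put $p_S=\mathbf{Pr}(S\in M)$. Then
$$\sum_{S\in H}p_S=m\qquad\text{and}\qquad\frac{\partial}{\partial q_S}\ln P(Q)=\frac{p_S}{q_S}.$$
We show that $p_S/q_S$ is close to the expectation of a product of $k$ factors, one for each vertex of $S$.

**(2.1) Definition.** Let $M$ be a perfect matching and let $u\sim v$. Let $A$ be the edge of $M$ containing $u$, let $A'$ be its image under the transposition of $u$ and $v$, and put $r_M(u,v)=q_{A'}/q_A$. We define
$$a_v(M)=\underset{u:\ u\sim v}{\operatorname{average}}\ r_M(u,v),\qquad b(M)=\frac1{|H|}\sum_{T\in M}\frac1{q_T}=\underset{T\in M}{\operatorname{average}}\ \frac1{d\,q_T},$$
and, for $S\in H$,
$$h_S(M)=\sum_{v\in S}\left(\frac1k\ln b(M)-\ln a_v(M)\right),\qquad\text{so that}\quad e^{h_S}=\frac b{\prod_{v\in S}a_v}. \tag{2.1.1}$$

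All terms of these averages lie in $[\alpha^{-1},\alpha]$, since $Q$ is balanced and satisfies (1.2.1). Each term depends on just one edge of $M$, and each edge accounts for a fraction $1/m$ of the terms. Hence $a_v$ and $b$ lie in $[\alpha^{-1},\alpha]$, and they change by $O(1/m)$ when at most $k+1$ edges of $M$ are replaced.

**(2.2) Lemma.** *For every $S\in H$ and for $j=0,1$ we have*
$$q_S\,\mathbf E\left(h_S^{\,j}\,e^{h_S}\right)=\mathbf E\left(\mathbf 1_{S\in M}\,h_S^{\,j}\right)+O\left(\frac{p_S}m\right).$$

*Proof.* Write $S=\{v_1,\dots,v_k\}$ and put
$$g=\frac{h_S^{\,j}}{a_{v_1}\cdots a_{v_k}},\qquad\text{so that}\quad bg=h_S^{\,j}e^{h_S}.$$
This is a fixed smooth function of $(b,a_{v_1},\dots,a_{v_k})\in[\alpha^{-1},\alpha]^{k+1}$. Hence $g(M)=O(1)$, and $g(M)$ changes by $O(1/m)$ when at most $k+1$ edges of $M$ are replaced.

Let $\mathcal U$ be the set of all sequences $\mathbf u=(u_1,\dots,u_k)$ with $u_i\sim v_i$, and let $\mathcal U^*\subset\mathcal U$ consist of those without repetitions. For $\mathbf u\in\mathcal U^*$ the set $T=\{u_1,\dots,u_k\}$ is an edge, and every edge arises equally often. For each such $\mathbf u$ we choose a symmetry $\tau$ that maps $S$ onto $T$ and fixes the vertices outside $S\cup T$. If $S\cap T=\emptyset$, we let $\tau$ exchange $u_i$ with $v_i$ for every $i$. Otherwise we take any symmetry that exchanges $S\setminus T$ with $T\setminus S$ and fixes the rest.

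The *switching* $M\mapsto\tau M$ is a bijection from the perfect matchings containing $S$ to those containing $T$. Therefore
$$\frac{q_S}{q_T}\sum_{M\ni T}q(M)\,g(M)=\sum_{M\ni S}q(M)\,\rho(M,\mathbf u)\,g(\tau M),\qquad\text{where}\quad\rho(M,\mathbf u)=\prod_{A\in M\setminus\{S\}}\frac{q_{\tau A}}{q_A}. \tag{2.2.1}$$
We average (2.2.1) over $\mathbf u\in\mathcal U^*$ and divide by $P(Q)$. By the definition of $b$, the left side becomes exactly $q_S\,\mathbf E(bg)$.

To evaluate the right side, fix $M\ni S$. At most $k$ edges of $M\setminus\{S\}$ meet $T$, and $\tau$ fixes the others. Hence
$$0<\rho(M,\mathbf u)\le\alpha^k\qquad\text{and}\qquad g(\tau M)=g(M)+O(1/m).$$
Call $\mathbf u\in\mathcal U$ *generic* if $u_1,\dots,u_k$ lie in $k$ different edges of $M\setminus\{S\}$. For a uniformly random $\mathbf u\in\mathcal U$, the edges of $M$ containing $u_1,\dots,u_k$ are independent and uniform. So all but a fraction of at most $\binom{k+1}2/m$ of $\mathcal U$ is generic. A generic $\mathbf u$ belongs to $\mathcal U^*$, and $\tau$ simply replaces each $u_i$ by $v_i$ in the edge containing $u_i$. For generic $\mathbf u$ we thus have
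$$\rho(M,\mathbf u)=r_M(u_1,v_1)\cdots r_M(u_k,v_k).$$
The product on the right is at most $\alpha^k$ for every $\mathbf u\in\mathcal U$, and its average over $\mathcal U$ is $a_{v_1}(M)\cdots a_{v_k}(M)$. It follows that
$$\underset{\mathbf u\in\mathcal U^*}{\operatorname{average}}\ \rho(M,\mathbf u)\,g(\tau M)=g(M)\prod_{i=1}^ka_{v_i}(M)+O(1/m)=h_S^{\,j}(M)+O(1/m). \tag{2.2.2}$$
Multiplying by $q(M)/P(Q)$ and summing over $M\ni S$ gives $\mathbf E(\mathbf 1_{S\in M}h_S^{\,j})+O(p_S/m)$, as required. ∎

## 3. Proofs of Theorems 1.3 and 1.6

**(3.1) The idea of the proof.** Suppose that $p_S=q_Se^{h_S}$ held exactly, with $h_S$ a sum of non-random numbers attached to the vertices of $S$. The weights $\{p_S\}$ and $\{q_S\}$ are both $k$-stochastic, so we would have
$$0=\sum_S(p_S-q_S)h_S=\sum_Sq_Sh_S\left(e^{h_S}-1\right).$$
No term of the last sum is negative, so every $h_S$ would vanish. (This is the usual proof that a scaling is unique.) All partial derivatives of $\ln P$ would then equal 1, and $P$ would be constant on the segment from $J$ to $Z$. Lemma 2.2 lets us run this argument with a total error of $O(1)$.

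**(3.2) Proof of Theorem 1.3.** For $0\le t\le1$, the weight $Q=(1-t)J+tZ$ is $k$-stochastic and $\alpha$-balanced, so Section 2 applies to it. Put $y_S=z_S-1/d$. We prove that
$$\frac{\partial}{\partial t}\ln P(Q)=\sum_{S\in H}y_S\frac{p_S}{q_S}=O(1), \tag{3.2.1}$$
which gives (1.3.1) on integrating over $t$.

Since $q_S$ lies between $z_S$ and $1/d$, it follows from (1.2.1) that $|y_S|\le\alpha q_S$. Fix a perfect matching $M$. Over the edges containing any given vertex, the numbers $q_S$ sum to 1, the numbers $\mathbf 1_{S\in M}$ sum to 1, and the numbers $y_S$ sum to 0. By (2.1.1), $h_S(M)$ is a sum over $v\in S$ of terms that depend only on $v$ and $M$. Therefore, for every $M$,
$$\sum_Sq_Sh_S=\sum_S\mathbf 1_{S\in M}h_S\qquad\text{and}\qquad\sum_Sy_Sh_S=\sum_Sy_S=0. \tag{3.2.2}$$

We sum Lemma 2.2 with $j=1$ over all edges. The errors add up to $O(1)$ because $\sum_Sp_S=m$, and the first identity in (3.2.2) gives
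$$\mathbf E\sum_Sq_Sh_S\left(e^{h_S}-1\right)=O(1). \tag{3.2.3}$$
Next we multiply Lemma 2.2 with $j=0$ by $y_S/q_S$ and sum. The errors again add up to $O(1)$, and the remaining identities in (3.2.2) give
$$\sum_Sy_S\frac{p_S}{q_S}=\mathbf E\sum_Sy_S\left(e^{h_S}-1-h_S\right)+O(1). \tag{3.2.4}$$
For every real $h$, the inequalities $e^h\ge1+h$ and $e^{-h}\ge1-h$ imply
$$0\ \le\ e^h-1-h\ \le\ h\left(e^h-1\right).$$
So the absolute value of the expectation in (3.2.4) is at most $\alpha$ times the left side of (3.2.3). This proves (3.2.1), and hence (1.3.1).

It remains to evaluate $P(J)$, which is $d^{-m}$ times the number of perfect matchings. If $H$ is $k$-partite, then $d=m^{k-1}$ and Stirling's formula gives
$$P(J)=\left(\frac{m!}{m^m}\right)^{k-1}=m^{(k-1)/2}\,e^{-m(k-1)+O(1)}.$$
If $H=\binom Vk$, then $d=\binom{km-1}{k-1}$ and
$$P(J)=\frac{(km)!}{(k!)^m\,m!\,d^m}=\frac{(km)!}{(km)^{km}}\cdot\frac{m^m}{m!}\cdot\prod_{i=1}^{k-1}\left(1-\frac i{km}\right)^{-m}=e^{-m(k-1)+O(1)},$$
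by Stirling's formula and because each factor of the last product lies between 1 and $k$. Since $e^{O(1)}=m^{O(1)}$ for $m\ge2$, we obtain (1.3.2). ∎

**(3.3) Proof of Theorem 1.6.** This reduction is due to Barvinok and Samorodnitsky [BS11, Theorem 3.1 and Lemma 4.1], and we include it to keep the paper self-contained. If $m=1$, then $H$ has a single edge and $P(W)=e^{-\zeta}P(J)$, so assume that $m>1$.

By compactness, $f_W$ attains its minimum at some $k$-stochastic weight $Z$. This weight is positive, since otherwise the derivative of $f_W$ at $Z$ in the direction of $J-Z$ would be $-\infty$. Hence there are Lagrange multipliers $\mu_v$ with $1+\ln(z_S/w_S)=\sum_{v\in S}\mu_v$ for all $S\in H$. With $\lambda_v=e^{\mu_v-1/k}$ we get
$$z_S=w_S\prod_{v\in S}\lambda_v\qquad\text{and}\qquad\zeta=\sum_Sz_S\sum_{v\in S}\ln\lambda_v=\sum_{v\in V}\ln\lambda_v.$$
Therefore $P(W)=e^{-\zeta}P(Z)$.

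Let $u\sim v$ be distinct. Their transposition is a bijection $S\mapsto S'$ from the edges containing $u$ but not $v$ to the edges containing $v$ but not $u$. These two families are non-empty, and they have the same total weight because $Z$ is $k$-stochastic. So $z_S\le z_{S'}$ for some $S$. This says that $\lambda_uw_S\le\lambda_vw_{S'}$, whence $\lambda_u\le\alpha\lambda_v$.

Any two edges can be written as $\{u_1,\dots,u_k\}$ and $\{v_1,\dots,v_k\}$ with $u_i\sim v_i$. Thus $Z$ is $\alpha^{k+1}$-balanced, and Theorem 1.3 applied to $Z$ finishes the proof. ∎

**(3.4) The value of the constant.** To obtain (1.3.3), put $L=(k+1)\alpha$ and regard the function $g$ of Lemma 2.2 as a function of the $k+1$ variables $\ln b,\ln a_{v_1},\dots,\ln a_{v_k}\in[-\ln\alpha,\ln\alpha]$. Then $|g|\le L\alpha^k$, and the partial derivatives of $g$ are at most $2L\alpha^k$ in absolute value. A switching changes each variable by at most $(k+1)\alpha^2/m$, and hence changes $g$ by at most $2L^3\alpha^k/m$. The error in (2.2.2) is therefore at most
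$$\alpha^k\cdot\frac{2L^3\alpha^k}m+L\alpha^k\cdot\frac{\alpha^k}m\binom{k+1}2\ \le\ \frac Km,\qquad\text{where}\quad K=3L^3\alpha^{2k}.$$
So the left side of (3.2.3) is at most $K$, and the error in (3.2.4) is at most $\alpha K$. The derivative (3.2.1) is then at most $2\alpha K=6(k+1)^3\alpha^{2k+4}$ in absolute value.
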